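\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cov}{\mathrm{cov}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{Diophantine equations and systolic growth of nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric systolic growth of a closed manifold gives the degree that a covering needs in order to have no short non-contractible closed curve. For a nilmanifold it is polynomially bounded.

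We determine all the large exponents that occur for nilmanifolds: they are exactly the limits of computable sequences of rational numbers. The exponent can also fail to exist. It cannot be computed from the fundamental group, and it can take infinitely many values among the lattices of one nilpotent Lie group. We obtain exact asymptotics such as $r^{N+\sqrt2}$ and $r^N\log r$. Finally, we answer in the negative Cornulier's three questions comparing the systolic growths of a nilpotent Lie group and of its lattices.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

The systole of a closed Riemannian manifold is the length of a shortest non-contractible closed curve. When the fundamental group is residually finite, finite coverings can have arbitrarily large systole, and one can ask how large their degree has to be.

\begin{defn}
The \emph{geometric systolic growth} of a closed Riemannian manifold maps $r$ to the smallest degree of a connected covering with systole $\ge r$.
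\end{defn}

Gromov \cite[p.~333]{Gro} introduced systolic growth for finitely generated groups, in a form that only takes into account the loops through a base point. The above form, which uses the systole of Riemannian geometry, was studied by Cornulier \cite{Cor16}, \cite[Remark 3.1]{Cor}. Up to the usual equivalence $\simeq$ (see \S\ref{s_asy}), both depend only on the fundamental group. When this group is linear and not virtually nilpotent, both are exponential, by the work of Bou-Rabee and Cornulier \cite{BC}. This leaves the case of nilmanifolds.

\subsection{Background in the nilpotent case}

Let $G$ be a simply connected nilpotent Lie group with a left-invariant Riemannian metric, and write $|g|=d(1,g)$. The \emph{systole} of a lattice $\Gamma$ is the infimum of $|\gamma|$ over $\gamma\in\Gamma\smallsetminus\{1\}$. Its \emph{uniform systole} is the infimum of $|g\gamma g^{-1}|$ over these $\gamma$ and all $g\in G$; this is the systole of the nilmanifold $\Gamma\backslash G$. We consider four functions:
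\begin{itemize}
\item $\sigma_G(r)$, resp.\ $\sigma^u_G(r)$, is the infimum of the covolumes of lattices of $G$ with systole, resp.\ uniform systole, at least $r$;
\item $\sigma_\Gamma(r)$, resp.\ $\sigma^u_\Gamma(r)$, is the smallest index of a subgroup of $\Gamma$ with systole, resp.\ uniform systole, at least $r$.
\end{itemize}
Thus $\sigma^u_\Gamma$, which is denoted $\sigma^u_{\Gamma,G}$ in \cite{Cor}, is the geometric systolic growth of $\Gamma\backslash G$. We have $\sigma_G\preceq\sigma_\Gamma\preceq\sigma^u_\Gamma$ and $\sigma_G\preceq\sigma^u_G\preceq\sigma^u_\Gamma$.

These functions are polynomially bounded, and they are equivalent to the volume growth precisely when $G$ is Carnot \cite{Cor16}. The first non-Carnot computations appear in \cite{Cor}, including an example with half-integral exponent. Deng and Ni \cite{DN} recently obtained that, for filiform groups, $\sigma_G$ and $\sigma_\Gamma$ are equivalent to a common power of $r$ with rational exponent.

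Cornulier conjectured that $\log\sigma_\Gamma(r)/\log r$ always converges. He asked whether the limit is rational, whether $\sigma_\Gamma$ is a power function, and whether infinitely many growth types can lie below one polynomial \cite[Questions 1.8 and 1.9]{Cor}. He also asked whether $\sigma_G\simeq\sigma_\Gamma$, $\sigma_G\simeq\sigma_G^u$ and $\sigma^u_G\simeq\sigma^u_\Gamma$ always hold \cite[Question 1.10]{Cor}. We answer the last three questions as they were posed. We answer the former ones for the geometric systolic growth $\sigma^u_\Gamma$; we make no claim about them for $\sigma_\Gamma$ or $\sigma_G$.

\subsection{Exponents and precise estimates}

Put
\[\underline\delta(\Gamma)=\liminf_{r\to\infty}\frac{\log\sigma^u_\Gamma(r)}{\log r},\qquad
\overline\delta(\Gamma)=\limsup_{r\to\infty}\frac{\log\sigma^u_\Gamma(r)}{\log r}.\]
When these agree, their common value is the \emph{systolic exponent} of the nilmanifold $\Gamma\backslash G$. The function $\sigma^u_\Gamma$ is equivalent to a computable one, so these two numbers are the lower and upper limits of a computable sequence of rationals. Our main result says that, up to a translation, there is no other constraint.

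\begin{thm}\label{t_main}
For every integer $\ell\ge1$ there exist a simply connected metabelian nilpotent Lie group $G$ and an integer $N$ with the following property. For every computable sequence $(q_i)$ of rational numbers in $[0,\ell]$, there is a lattice $\Gamma$ in $G$ such that, for all $j\ge0$,
\[\underline\delta(\Gamma\times\Z^j)=N+j+\liminf q_i,\qquad \overline\delta(\Gamma\times\Z^j)=N+j+\limsup q_i.\]
A presentation of $\Gamma$ can be computed from a program for $(q_i)$.
\end{thm}

So the systolic exponent need not exist, and the gap between $\underline\delta$ and $\overline\delta$ can be arbitrarily large. Since $G$ is fixed, all these lattices are quasi-isometric, all the nilmanifolds are locally isometric, and infinitely many growth types lie below one polynomial.

A real number is \emph{limit computable} if it is the limit of a computable sequence of rationals. This includes all computable numbers, as well as some non-computable ones.

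\begin{cor}\label{c_spec}
There is $N_0$ such that a real number $\delta\ge N_0$ is the systolic exponent of a nilmanifold if and only if it is limit computable.
\end{cor}

\begin{cor}\label{c_undec}
There are a nilpotent Lie group $G$ and an integer $N$ such that no algorithm, given a presentation of a lattice of $G$ whose systolic exponent is $N$ or $N+1$, decides which of the two it is.
\end{cor}

Corollary \ref{c_spec} is reminiscent of the results of Sapir, Birget and Rips on Dehn functions \cite{SBR}, which however range over all finitely presented groups. The method also gives estimates up to equivalence.

\begin{thm}\label{t_exact}
Let $\delta$ be a real algebraic number and $a$ a rational number. For every large integer $N$ there is a nilmanifold whose geometric systolic growth is $\simeq r^{N+\delta}(\log r)^a$.
\end{thm}

\subsection{Comparison of the systolic growths}

The next two theorems answer all parts of \cite[Question 1.10]{Cor} in the negative.

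\begin{thm}\label{t_comp}
There is a $38$-dimensional simply connected nilpotent Lie group $G$, with a lattice $\Gamma$, such that
\[\sigma_G(r)\preceq r^{252},\qquad \sigma_\Gamma(r)\simeq r^{254},\qquad\sigma^u_G(r)\simeq\sigma^u_\Gamma(r)\simeq r^{256}.\]
\end{thm}

\begin{thm}\label{t_prof}
There are two lattices $\Gamma_1,\Gamma_2$ in the same simply connected nilpotent Lie group $G$, with isomorphic profinite completions, such that $\sigma^u_{\Gamma_1}\preceq r^N$ and $\sigma^u_{\Gamma_2}\succeq r^{N+1}$ for some $N$. In particular $\sigma^u_G\not\simeq\sigma^u_{\Gamma_2}$.
\end{thm}

The closest phenomenon known to us concerns another invariant. Der\'e and Vandermeersch \cite{DV} show that the conjugator length of a nilpotent group depends on its rational form and can detect properties of Diophantine approximation.

\subsection{Outline of the method}

The first step (\S\ref{s_cone}) attaches a nilpotent Lie algebra to any cone $X\subset\R^n$ defined by a Boolean combination of homogeneous equations. In this Lie algebra, a lattice of large systole can have short vectors in its projection to $\R^n$. An automorphism hides them by pushing them far along a subspace in which the lattice is sparse. Conjugation undoes this exactly for the vectors of $X$. As a result, up to a fixed power of $r$, the geometric systolic growth is governed by the smallest index of a subgroup of $\Z^n$ that avoids the points of $X$ of norm less than $r$. The passage to Lie subrings and the use of a symplectic form in lower bounds come from \cite{Cor}. Moving lattices by automorphisms is also used in \cite{DN}.

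The second step (\S\ref{s_dioph}) builds a cone that can be avoided cheaply only by a subgroup containing a solution, of suitable size, of a given system of equations. The difficulty is that a cone only sees rational solutions. We put in $X$ all the certificates that a rational number is \emph{not} an integer, or \emph{not} a power of $2$. Such certificates exist by Koenigsmann's work \cite{Koe}; we need them to have polynomial height, which is checked in the appendix.

The last step is to write systems whose solutions have prescribed sizes. The classical Diophantine definitions of exponentiation have unknowns that are too large for this. In \S\ref{s_exp}, using unknowns restricted to powers of $2$ and an idea of Davis \cite{Dav}, we define the relation $y=2^n$ with unknowns of size $O(y^2)$.

\subsection{Open questions}

\begin{que}
Is $\sigma^u_G$ always equivalent to a power of $r$? Our proof of Theorem \ref{t_main} uses the integral structure of $\Gamma$ and does not apply to it.
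\end{que}

\begin{que}
Our examples have large nilpotency length. Is the geometric systolic growth of a $3$-step nilmanifold always a power with rational exponent?
\end{que}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

\subsection{Asymptotic comparison}\label{s_asy}

We write $f\preceq g$ if $f(r)\le Cg(Cr)+C$ for some constant $C$, and $f\simeq g$ if $f\preceq g\preceq f$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive multiplicative constants. The norm $\|\cdot\|$ is the sup norm in the given coordinates, and $\N=\{0,1,2,\dots\}$.

Since $\Gamma$ is cocompact in $G$, the function $\sigma^u_\Gamma(r)$ is equivalent to the smallest index of a subgroup containing no $\Gamma$-conjugate of a nontrivial element of word length $<r$. The latter is computable: one enumerates the transitive actions of $\Gamma$ on finite sets until all these elements act without fixed points. Intersecting subgroups shows that commensurable lattices have equivalent $\sigma_\Gamma$ and equivalent $\sigma^u_\Gamma$.

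\subsection{Algebraization}

Let $\g$ be the Lie algebra of $G$, with lower central series $(\g^i)$. Choose complements of $\g^{i+1}$ in $\g^i$, and norms on them. The Guivarc'h length of $x=\sum x_i$ is $\lf x\rf=\max\|x_i\|^{1/i}$. It is comparable to $|\exp x|$ up to multiplicative and additive constants \cite{Gui}.

A \emph{Lie lattice} is an additive lattice of $\g$ stable under the bracket. Its systole and uniform systole are defined using $\lf\cdot\rf$, conjugation being the adjoint action of $G$.

\begin{lem}\label{l_alg}
Let $\g_\Z$ be a Lie lattice, and let $\Gamma$ be a lattice with $\log\Gamma\subset\Q\g_\Z$. Up to equivalence, $\sigma_G(r)$, resp.\ $\sigma^u_G(r)$, is the infimum of the covolumes of Lie lattices with systole, resp.\ uniform systole, at least $r$. The same holds for $\sigma_\Gamma$ and $\sigma^u_\Gamma$ if we only allow Lie lattices contained in $\g_\Z$.
\end{lem}
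\begin{proof}
By \cite[Lemma 4.1 and Appendix A]{Cor}, every Lie lattice contains the logarithm of a lattice of $G$, and the logarithm of every lattice of $G$ contains a Lie lattice, the covolume being multiplied in each case by a bounded factor. Passing to a subset does not decrease either systole, which gives the first statement. By the same reference $\log\Gamma_1\subset\g_\Z\subset\log\Gamma_2$ for some lattices $\Gamma_1,\Gamma_2$, which are commensurable with $\Gamma$. So the infimum over Lie lattices in $\g_\Z$ is $\succeq\sigma_{\Gamma_2}$ and $\preceq\sigma_{\Gamma_1}$, and likewise in the uniform case.
\end{proof}

\subsection{Counting lattice points}

If $Q\subset\R^p$ is a bounded open symmetric convex set and $L$ is a lattice, then
\begin{equation}\label{e_mink}
\#(Q\cap L)\ge 2^{-p}\,\mathrm{vol}(Q)/\cov(L).
\end{equation}
Indeed, some translate of $\frac12Q$ contains that many points of $L$, and we subtract one of them from all of them.

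Write $B_r=\{v\in\Z^n:\|v\|<r\}$.

\begin{lem}\label{l_pack}
Let $M$ be a subgroup of $\Z^n$, $A\subset M\cap B_r$ and $w\in M\smallsetminus\{0\}$. If $A-A$ contains no nonzero multiple of $w$, then
\[\#A\le\frac{\#(M\cap B_{2r})}{\max(1,r/\|w\|)}.\]
\end{lem}
\begin{proof}
The sets $A+iw$, for integers $0\le i\le r/\|w\|$, are disjoint subsets of $M\cap B_{2r}$.
\end{proof}

\section{The Lie algebra of a cone}\label{s_cone}

\subsection{Cones}\label{s_pres}

A \emph{cone} is a proper subset $X$ of $\R^n\smallsetminus\{0\}$ defined by a Boolean combination of homogeneous polynomial equations with integer coefficients. A \emph{presentation} of $X$ is a list of forms $f_1,g_1,\dots,f_l,g_l$, with integer coefficients and of a common degree $k+1\ge2$, such that for $v\ne0$
\[v\notin X\iff f_j(v)=0\ne g_j(v)\ \text{ for some }j.\]
Presentations exist. Write the complement of $X$ as a union of sets of the form $\{h_1=\dots=h_s=0,\ h_0\neq0\}$. For each of them take $f=\sum_{i\ge1} h_i^2q^{a_i}$ and $g=h_0^2q^{a_0}$, where $q=\sum v_i^2$ and the exponents $a_i$ equalize the degrees.

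\begin{defn}
Let $\Delta_X^+(r)$ be the smallest index of a subgroup of $\Z^n$ disjoint from $X\cap B_r$. Let $\Delta^-_X(r)=r^n/\max\#A$, where $A$ ranges over the subsets of $B_r$ such that $0\in A=-A$ and $A+A+A+A$ is disjoint from $X$. We say that $X$ has \emph{cost} $\Phi$ if $\Delta^+_X\lesssim\Phi\lesssim\Delta^-_X$.
\end{defn}

\begin{lem}\label{l_prod}
If $X$ and $X'$ have costs $\Phi$ and $\Phi'$, then the cone $\{(v,v'):v\in X\text{ or }v'\in X'\}$ has cost $\Phi\Phi'$.
\end{lem}
\begin{proof}
For $\Delta^+$, take the direct sum of two subgroups. For $\Delta^-$, a set $A$ is contained in the product of its two projections, which satisfy the required conditions for $X$ and $X'$.
\end{proof}

The purpose of this section is to prove the following.

\begin{thm}\label{t_transfer}
To a presentation of a cone $X$ one can effectively attach a simply connected metabelian nilpotent Lie group $G$ and a lattice $\Gamma$ such that, for all $j\ge0$,
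\[r^{N_0+j}\Delta^-_X(r)\preceq\sigma^u_{\Gamma\times\Z^j}(r)\preceq r^{N_0+j}\Delta^+_X(r).\]
The integer $N_0$ depends only on $(n,k,l)$. Presentations that differ by a real linear change of variables give isomorphic groups $G$.
\end{thm}

\subsection{The construction}\label{s_constr}

Let $V=\R^n$, $T$, $E$ and $U$ be real vector spaces with bases. Let $\alpha$ be a trilinear form on $V\times T\times E$ and $b$ a bilinear form on $V\times T$, both with integer coefficients. Let $K\ge8$ be an even integer.

Put $\mk a=T\oplus E$, $d=\dim\mk a$, and $W=\mk a^*$ with the dual basis. For $v\in V$, define a symmetric form $\beta_v$ on $\mk a$ and an element $b_v\in W$ by
\[\beta_v\big((t,e),(t',e')\big)=\alpha(v,t,e')+\alpha(v,t',e),\qquad b_v(t,e)=b(v,t).\]
Let $\g=\mk b\oplus\mk m$, where
\[\mk b=\mk a\oplus\langle S_1,\dots,S_{K-1}\rangle,\qquad \mk m=V\oplus W\oplus U\oplus\langle Y,Z_1,\dots,Z_K\rangle.\]
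The nonzero brackets are, for $a\in\mk a$, $v\in V$, $w\in W$ and $i+j\le K$,
\[[a,v]=\beta_v(a,\cdot)+b_v(a)Y,\qquad[a,w]=w(a)Z_K,\qquad[S_i,Z_j]=Z_{i+j}.\]
The elements of $\mk b$ act on $\mk m$ by commuting nilpotent operators, since $[a',[a,v]]=\beta_v(a,a')Z_K$ is symmetric in $a,a'$. So $\g$ is a metabelian nilpotent Lie algebra. Let $\g_\Z$ be the Lie lattice spanned by the basis. We write $x_{\mk b},x_V,x_W,\dots$ for the components of $x\in\g$, and we set
\[N=Kd+K^2+2+\dim U.\]

Define
\[T_v=\{t\in T:\alpha(v,t,\cdot)=0\},\qquad X(\alpha,b)=\{v\ne0:b(v,T_v)=0\}.\]
We always assume that $Y\in\g^2$. This holds as soon as some $v\ne0$ lies outside $X(\alpha,b)$, because $[t,v]=b(v,t)Y$ for $t\in T_v$. Then $\g^2$ is the sum of $\langle Y,Z_2,\dots,Z_K\rangle$ and a subspace of $W$, while $\g^i=\langle Z_i,\dots,Z_K\rangle$ for $i\ge3$. We can therefore take for $\lf x\rf$ the maximum of
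\[\|x_{\mk b}\|,\quad\|x_V\|,\quad\|x_U\|,\quad|x_Y|^{1/2},\quad|x_{Z_i}|^{1/i}\ \ (1\le i\le K),\]
and of a term that depends only on $x_W$ and vanishes when $x_W=0$. For $r\ge1$, the inequality $\lf x\rf<r$ implies $\|x_W\|\lesssim r^2$.

\begin{lem}\label{l_data}
A presentation of a cone $X$ determines data $(T,E,\alpha,b)$ with $X(\alpha,b)=X$. For every nonzero $v\in\Z^n\smallsetminus X$ there is an integral vector $t\in T_v$ with $\|t\|\le\|v\|^k$ and $b(v,t)\ne0$.
\end{lem}
\begin{proof}
Let $\tilde f_j,\tilde g_j$ be the full polarizations of $f_j,g_j$, viewed as linear forms on $V^{\otimes(k+1)}$. They have integer coefficients, and $\tilde f_j(v^{\otimes(k+1)})=(k+1)!f_j(v)$. Take $T=(V^{\otimes k})^l$. For $1\le i\le k$, let
\[v\wedge_i:V^{\otimes k}\to V^{\otimes(i-1)}\otimes{\textstyle\bigwedge^2}V\otimes V^{\otimes(k-i)}\]
be the exterior product with $v$ in the $i$-th factor. For $t=(t_1,\dots,t_l)$, put
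\[\alpha(v,t,\cdot)=\big(v\wedge_1t_j,\dots,v\wedge_kt_j,\ \tilde f_j(v\otimes t_j)\big)_{1\le j\le l},\qquad b(v,t)=\sum_j\tilde g_j(v\otimes t_j),\]
where $E$ is the dual of the space in which the first expression lies. For $v\ne0$, the common kernel of the maps $v\wedge_i$ is $\R v^{\otimes k}$. So $T_v$ is spanned by the copies of $v^{\otimes k}$ in the factors $j$ such that $f_j(v)=0$. On such a copy, $b(v,\cdot)$ takes the value $(k+1)!g_j(v)$.
\end{proof}

These data are built from $(\Z^n,f_j,g_j)$ by tensor operations. Hence, for any commutative ring $R$, the Lie algebra $\g_\Z\otimes R$ depends only on the forms $f_j,g_j$ up to the action of $\mathrm{GL}_n(R)$, and on $K$ and $\dim U$.

\subsection{Upper bounds}

Let $r\ge1$ and $\chi\ge0$ be integers, and let $L\subset r^{-1}\Z^n$ be a lattice in $V$. The group
\[r^{K/2+1}\mk a_\Z\oplus r^{K/2-1}W_\Z\oplus L\oplus rU_\Z\oplus r^2\Z Y\oplus\bigoplus_{i<K}r^i\Z S_i\oplus\bigoplus_{i\le K}r^i\Z Z_i\]
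is a Lie lattice of covolume $r^N\cov(L)$. Consider the unipotent linear map
\[v\mapsto v+\chi b_v\quad(v\in V),\qquad Y\mapsto Y+\chi Z_K,\]
fixing the other basis vectors. It is an automorphism of $\g$, because $[a,v+\chi b_v]=\beta_v(a,\cdot)+b_v(a)(Y+\chi Z_K)$. Let $\Lambda(r,L,\chi)$ be the image of the above Lie lattice under this automorphism. It lies in $\g_\Z$ if $L\subset\Z^n$.

\begin{lem}\label{l_short}
Let $r$ be large. Suppose that a nonzero $x\in\Lambda(r,L,\chi)$ has a conjugate of length $<r$. Then $x\in\mk m$, the vector $v=x_V\in L$ satisfies $0<\|v\|<r$, and $x_W\in\chi b_v+r^{K/2-1}W_\Z$.
\end{lem}
\begin{proof}
The components $x_{\mk b}$, $x_U$ and $x_V$ are invariant under conjugation. So $x_{\mk b}=0$, $x_U=0$ and $\|v\|<r$. The statement about $x_W$ holds by construction.

Suppose that $v=0$. Then $x_W$ and $x_Y$ are also invariant. They lie in $r^{K/2-1}W_\Z$ and $r^2\Z$, so they vanish. Hence $x\in\bigoplus r^i\Z Z_i$. Its first nonzero coordinate is invariant, so all its conjugates have length $\ge r$, a contradiction.
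\end{proof}

\begin{prop}\label{p_upper}
Take the data of Lemma \ref{l_data} and $K=4k+12$. If $r$ is a large integer and $L\subset\Z^n$ is a finite index subgroup disjoint from $X\cap B_r$, then $\Lambda(r,L,r^{k+3})$ has uniform systole $\ge r$.
\end{prop}
\begin{proof}
Suppose that a nonzero element $x$ has a conjugate $x'$ of length $<r$. Let $v$ be as in Lemma \ref{l_short}. Then $v\notin X$; choose $t$ as in Lemma \ref{l_data}. We have $x'_W=x_W+\beta_v(a,\cdot)$ for some $a\in\mk a$, and $\beta_v(a,t)=0$ since $t\in T_v$. Therefore
\[x'_W(t)=x_W(t)\in r^{k+3}b(v,t)+r^{2k+5}\Z.\]
As $1\le|b(v,t)|\lesssim r^{k+1}$, this gives $|x'_W(t)|\ge r^{k+3}$ for large $r$. But $|x'_W(t)|\lesssim\|x'_W\|\,\|t\|\lesssim r^{k+2}$, a contradiction.
\end{proof}

\subsection{Lower bounds}

Let $\mk c=U\oplus\langle Y,Z_K\rangle$, a central subspace, and put $N_{\mk c}=\dim U+2+K$. The box $Q_r=\{x\in V\oplus\mk c:\lf x\rf<r\}$ has volume $\asymp r^{n+N_{\mk c}}$.

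\begin{lem}\label{l_radical}
Let $\Lambda$ be any Lie lattice of $\g$ with systole $\ge r$. There is a lattice $\tilde L$ in $V\oplus\mk c$ such that:
\begin{enumerate}
\item $\cov(\Lambda)\ge r^{N-N_{\mk c}}\cov(\tilde L)$;
\item $\tilde L\cap\mk c=\Lambda\cap\mk c$, and the projection of $\tilde L$ to $V$ is contained in that of $\Lambda$;
\item every $x\in\tilde L$ with $x_V\in X(\alpha,b)\cup\{0\}$ is conjugate to an element of $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
The $K$-fold brackets of elements of $\Lambda$ span $\g^K=\R Z_K$. So $\Lambda\cap\g^K=\Z zZ_K$ for some $z\ge r^K$. Since $zZ_K$ is primitive in $\Lambda$, there is $\lambda\in\g^*$ with $\lambda(Z_K)=1$ and $\lambda(\Lambda)=z\Z$. For $a\in\mk a$ and $w\in W$ we have $\lambda(e^{-\ad\, a}w)=\lambda(w)-w(a)$. Thus, after conjugating $\Lambda$ and $\lambda$ by a suitable $\exp a$, we may assume that $\lambda$ vanishes on $W$. This does not affect the three assertions.

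Consider the alternating form $\omega=\lambda([\cdot,\cdot])$ and the complement
\[\mk s=\mk b\oplus W\oplus\langle Z_1,\dots,Z_{K-1}\rangle\]
of $V\oplus\mk c$, which has dimension $2(d+K-1)$. The form $\omega$ vanishes on $\mk b$ and on $\mk m$. It puts $\mk a$ and $W$ in duality, and $\omega(a,Z_j)=\omega(S_i,w)=0$. Moreover $\omega(S_i,Z_j)$ is $1$ if $i+j=K$ and $0$ if $i+j>K$. Hence $\omega$ has determinant $1$ on $\mk s$.

Define $\psi:V\oplus\mk c\to\g$ by $\psi(x)=x-\lambda(Y)b_{x_V}$. For $a\in\mk a$ and $v\in V$,
\[\omega(a,\psi(v))=\lambda(\beta_v(a,\cdot))+b_v(a)\lambda(Y)-\lambda(Y)b_v(a)=0.\]
It follows that the image $\mk r$ of $\psi$ is the kernel of $\omega$. Since $\omega(\Lambda,\Lambda)\subset z\Z$, the intersection $\Lambda\cap\mk r$ is a lattice in $\mk r$. The image of $\Lambda$ in $\g/\mk r\cong\mk s$ is then a lattice. The square of its covolume is the Gram determinant of $\omega$ in one of its bases, which is a nonzero integer multiple of $z^{2(d+K-1)}$. Setting $\tilde L=\psi^{-1}(\Lambda)$, we obtain
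\[\cov(\Lambda)\ge z^{d+K-1}\cov(\tilde L).\]
This gives (1), as $N-N_{\mk c}=K(d+K-1)$. Assertion (2) is clear, and so is (3) when $x_V=0$.

Let $x\in\tilde L$ with $v=x_V\in X(\alpha,b)$. The linear form $b(v,\cdot)$ vanishes on $T_v$, so it equals $\alpha(v,\cdot,e)$ for some $e\in E$. This means that $\beta_v(e,\cdot)=b_v$. Since $b_v(e)=0$, we get $[e,\psi(x)]=b_v$ and $[e,b_v]=0$. Hence $e^{\lambda(Y)\ad\, e}\psi(x)=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_transfer}]
Use the data of Lemma \ref{l_data}, with $K=4k+12$. Let $G$ correspond to $U=0$, and let $\Gamma=\exp(m\g_\Z)$, where the integer $m$, depending only on $K$, clears the denominators of the Baker--Campbell--Hausdorff formula. The group $\Gamma\times\Z^j$ corresponds to $U=\R^j$, so $N=N_0+j$. The last assertion was noted after Lemma \ref{l_data}. The upper bound follows from Proposition \ref{p_upper} and Lemma \ref{l_alg}.

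For the lower bound, let $\Lambda\subset\g_\Z$ have uniform systole $\ge r$, and take $\tilde L$ from Lemma \ref{l_radical}. By (3), no nonzero $x\in\tilde L\cap Q_r$ has $x_V\in X\cup\{0\}$. So $\tilde A=\tilde L\cap\frac14Q_r$ projects injectively onto a symmetric subset $A$ of $B_r$, and $A+A+A+A$ is disjoint from $X$. By (\ref{e_mink}) and (1),
\[\#A=\#\tilde A\gtrsim r^{n+N_{\mk c}}/\cov(\tilde L)\ge r^{n+N}/\cov(\Lambda).\]
Thus $\cov(\Lambda)\gtrsim r^N\Delta^-_X(r)$, and we conclude by Lemma \ref{l_alg}.
\end{proof}

\section{First applications: comparing the systolic growths}

\begin{proof}[Proof of Theorem \ref{t_comp}]
In \S\ref{s_constr}, take $U=0$, $K=14$, and $V=T=E=\mathbf C$ with basis $(1,i)$. Put $\alpha(v,t,e)=\mathrm{Re}(vte)$ and $b(v,t)=\mathrm{Re}(v\bar t)$. Then $\dim\g=38$ and $N=254$. The sum of the brackets $[t,v]$ for $(t,v)=(1,1)$ and $(i,i)$ is $2Y$, so $Y\in\g^2$. For $v\neq0$ we have $T_v=0$, so $X(\alpha,b)=V\smallsetminus\{0\}$. We use Lemma \ref{l_alg} throughout.

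If $\Lambda$ is any Lie lattice of uniform systole $\ge r$, then $\tilde L\cap Q_r=\{0\}$ by Lemma \ref{l_radical}(3). So $\cov(\Lambda)\gtrsim r^{N+2}$ by (\ref{e_mink}). Conversely $\Lambda(r,r\Z^2,0)$ has uniform systole $\ge r$ by Lemma \ref{l_short}. Hence $\sigma^u_G\simeq\sigma^u_\Gamma\simeq r^{N+2}$.

If $\Lambda\subset\g_\Z$ has systole $\ge r$, the projection of $\tilde L$ to $V$ lies in $\Z^2$, so it has covolume $\ge1$. The lattice $\tilde L\cap\mk c$ meets $Q_r$ trivially, so it has covolume $\gtrsim r^{N_{\mk c}}$. Hence $\cov(\Lambda)\gtrsim r^N$.

Finally, let $L$ be $\Z^2$ or $r^{-1}\Z^2$, and suppose that $\Lambda(r,L,r^4)$ has a nonzero element $x$ of length $<r$. By Lemma \ref{l_short}, $x_W\in r^4b_v+r^6W_\Z$, where $\|b_v\|=\|v\|\in[r^{-1},r)$. So $\|x_W\|\ge r^3$, which is impossible for large $r$. These two Lie lattices thus have systole $\ge r$. The first lies in $\g_\Z$ and has covolume $r^N$. The second has covolume $r^{N-2}$.
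\end{proof}

\begin{rem}
The last Lie lattice lies in $\Q\g_\Z$. So in Lemma \ref{l_alg} one cannot allow all rational Lie lattices in place of those contained in $\g_\Z$. In particular \cite[Proposition 4.5]{Cor} does not hold in the stated generality. We make no use of it.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t_prof}]
Let $F=\Q(\sqrt{13},\sqrt{17})$, and consider the totally real algebras
\[\mathcal A_1=\Q(\sqrt{13})\times\Q(\sqrt{17})\times\Q(\sqrt{221}),\qquad\mathcal A_2=\Q\times\Q\times F.\]
Each of $13$ and $17$ is a square modulo the other, and no other prime ramifies in $F$. So all decomposition groups of $F$ have order at most $2$. Each involution in $\mathrm{Gal}(F/\Q)$ fixes exactly two of the six real characters of $\mathcal A_1$, and exactly two of those of $\mathcal A_2$. Hence the maximal orders of $\mathcal A_1$ and $\mathcal A_2$ become isomorphic over $\R$ and over every $\Z_p$.

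Identify each maximal order with $\Z^6$, and take the presentation $f_1=0$, $g_1(v)=\mathrm{Tr}(v^2)^2-\mathrm{Tr}(v^4)$. The two Lie rings $\g_\Z$ become isomorphic over $\R$ and over every $\Z_p$. The lattices $\Gamma_i=\exp(m\g_\Z)$ therefore lie in the same Lie group. They have isomorphic profinite completions, namely $\prod_pm\g_\Z\otimes\Z_p$ with the Baker--Campbell--Hausdorff law.

The cone $X=\{v\neq0:g_1(v)=0\}$ consists of the vectors on which exactly one of the six characters is nonzero. For $\mathcal A_1$ it has no rational point, so $\Delta_X^+=1$. For $\mathcal A_2$ it has one, so $\Delta^-_X(r)\gtrsim r$ by Lemma \ref{l_pack}. We conclude by Theorem \ref{t_transfer}.
\end{proof}

\section{The cone of a Diophantine system}\label{s_dioph}

The \emph{height} $H(x)$ of $x\in\Q^m$ is the norm of a primitive integer vector proportional to $(1,x)$.

\begin{defn}
A set $S\subset\Q^m$ is \emph{$c$-refutable} if there is a set $R\subset\R^m\times\R^{m'}$, defined by a Boolean combination of polynomial equations over $\Z$, with the following properties. If $x\in S$, there is no $\xi\in\Q^{m'}$ with $(x,\xi)\in R$. If $x\in\Q^m\smallsetminus S$, there is such a $\xi$ with $H(\xi)\lesssim H(x)^c$.
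\end{defn}

\begin{prop}[see Appendix \ref{app}]\label{p_refut}
There is an integer $c\ge2$ such that $\N$ and $2^\N=\{1,2,4,\dots\}$ are $c$-refutable.
\end{prop}

We fix this $c$. A \emph{system} is a finite set of polynomial equations over $\Z$, in which each unknown is assigned one of the ranges $\Q$, $\N$, $2^\N$. Its solution set $S\subset\Q^m$ is $c$-refutable: let $R$ say that some equation fails, or that $\xi$ certifies that some unknown is out of its range. Define
\[\Phi_S(r)=\min\Big(r,\ \min_{x\in S}\,H(x)^c\max\big(1,\,r/H(x_1)^{8c}\big)\Big).\]

Let $\nu(x)\in V_1=\R^{n_1}$ be the vector of all monomials of degree $\le c$ in $x\in\R^m$. Put $V_2=\R^2$ and $V_3=\R^{1+m'}$. Let $X\subset V_1\oplus V_2\oplus V_3$ be the set of $(v_1,v_2,v_3)$ such that $v_1\ne0$ and one of the following holds:
\begin{enumerate}
\item[(a)] $v_1$ is not proportional to any $\nu(x)$;
\item[(b)] $v_1\in\R^*\nu(x)$ and $v_2\in\R^*(1,x_1^{8c})$;
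\item[(c)] $v_1\in\R^*\nu(x)$ and $v_3\in\R^*(1,\xi)$, with $(x,\xi)\in R$.
\end{enumerate}
In (b) and (c), the coordinates of $x$ and $\xi$ are ratios of coordinates of $v_1$ and $v_3$. So $X$ is a cone.

\begin{prop}\label{p_cost}
The cone $X$ has cost $r^{n_1-1}\Phi_S(r)$.
\end{prop}
\begin{proof}
Put $n'=\dim(V_2\oplus V_3)$. For $x\in\Q^m$, let $u\in V_1$ and $w_2\in V_2$ be primitive integer vectors proportional to $\nu(x)$ and to $(1,x_1^{8c})$. Then $\|u\|=H(x)^c$ and $\|w_2\|=H(x_1)^{8c}$.

\emph{Upper bound.} We may assume that $r$ is an integer. The subgroup $r\Z^{n_1}\oplus\Z^{n'}$ is disjoint from $X\cap B_r$ and has index $r^{n_1}$.

Now let $x\in S$. Choose a coordinate $i$ with $|u_i|=\|u\|$. Let $L_1$ be generated by $u$ and by $2r$ times the basis vectors of $V_1$ other than the $i$-th. Its index is $\|u\|(2r)^{n_1-1}$. If $y$ is an integer vector with $y_i=0$ and $\|su+2ry\|<r$, then the $i$-th coordinate gives $\|su\|<r$, whence $y=0$. So the elements of $L_1$ of norm $<r$ are multiples of $u$.

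Complete $w_2$ to a basis $(w_2,w_2')$ of $\Z^2$, and let $L_2$ be generated by $\lceil r/\|w_2\|\rceil w_2$ and $w_2'$. A vector of norm $<r$ in $L_1\oplus L_2\oplus\Z^{1+m'}$ satisfies neither (a) nor (b). It does not satisfy (c) either, since $x\in S$. The index of this subgroup is $\lesssim r^{n_1-1}\|u\|\max(1,r/\|w_2\|)$, as required.

\emph{Lower bound.} Let $A$ be as in the definition of $\Delta^-_X(r)$. We have to show that $\#A\lesssim r^{n'+1}/\Phi_S(r)$. As $\Phi_S(r)\le r$, we are done whenever $\#A\lesssim r^{n'}$. This is the case if $A$ projects to $\{0\}$ in $V_1$, so assume otherwise.

Suppose that $a,a'\in A$ have linearly independent $V_1$-components. By (a), the $V_1$-components of $a$, $a'$ and $a+a'$ are proportional to $\nu(x),\nu(x'),\nu(x'')$ for three distinct points. But these three vectors are linearly independent, since polynomials of degree $\le2$ interpolate at three points. This is a contradiction.

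Hence $A\subset M=\Z u\oplus\Z^{n'}$, where $u$ corresponds to some $x\in\Q^m$ and $\|u\|<r$. We have $\#(M\cap B_{2r})\lesssim r^{n'+1}/\|u\|$. If $A-A$ contains no nonzero multiple of $u$, then Lemma \ref{l_pack} gives $\#A\lesssim r^{n'}$. So assume that it contains one.

If $x\notin S$, choose $\xi$ with $(x,\xi)\in R$ and $H(\xi)\lesssim\|u\|$. Let $w_3\in V_3$ be a primitive integer vector proportional to $(1,\xi)$. By (c), the set $A-A$ contains no nonzero multiple of $w_3$, since otherwise $A+A+A+A$ would meet $X$. Lemma \ref{l_pack} gives $\#A\lesssim r^{n'}\|w_3\|/\|u\|\lesssim r^{n'}$.

If $x\in S$, then by (b) the set $A-A$ contains no nonzero multiple of $w_2$. Lemma \ref{l_pack} gives
\[\#A\lesssim\frac{r^{n'+1}}{\|u\|\max(1,r/\|w_2\|)}\le\frac{r^{n'+1}}{\Phi_S(r)}.\qedhere\]
\end{proof}

\section{Exponentiation with small unknowns}\label{s_exp}

We say that $\mathcal R\subset\N^p$ is \emph{representable with bound $\varphi$} if it is the projection of the solution set of a system whose unknowns range over $\N$ or $2^\N$, and every $x\in\mathcal R$ lifts to a solution of norm $\lesssim\varphi(x)$. As usual, we can use inequalities (by adding an unknown), unknowns in $\Z$ (as differences), and finite disjunctions (by multiplying sums of squares).

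Let $\exp_h$ be the $h$-th iterate of $y\mapsto2^y$. We need the following bounded form of the Davis--Putnam--Robinson--Matiyasevich theorem. It is due to Adleman and Manders \cite{AM}, and also follows from \cite{GD} by Parikh's theorem \cite{Par}.

\begin{thm}\label{t_dprm}
If membership of $x$ in $\mathcal R\subset\N^p$ is decidable in time $\lesssim\exp_{h_0}(\|x\|)$ for some $h_0$, then $\mathcal R$ is representable with bound $\exp_h(\|x\|)$ for some $h$.
\end{thm}

The next lemma follows Davis's idea \cite{Dav} of recognizing, by a norm condition, the terms of a recurrent sequence whose index is a power of $2$. A well-known elementary instance is that, for even $n\geq2$, the number $(2^n-1)/3$ is a sum of two squares exactly when $n$ is a power of $2$.

\begin{lem}\label{l_davis}
The set $\mathcal E=\{(u,y):u\in\{2,4,8,\dots\},\ y=2^u\}$ is representable with bound $y$.
\end{lem}
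\begin{proof}
Let $\pi=(1+\sqrt{-7})/2$. The ring $\mathcal O=\Z[\pi]$ is principal, with units $\pm1$; write $\mathrm N$ for the norm. We have
\[\pi\bar\pi=2,\qquad\pi-1=-\bar\pi,\qquad\pi+1=-\bar\pi^2,\qquad\pi^2-1=\bar\pi^3.\]
The image of $\pi$ is $3$ in $\mathcal O/\bar\pi^3=\Z/8$, and it is $2$ in $\mathcal O/\pi^2=\Z/4$. Consider the equations
\[\mathrm N(\zeta)=y,\qquad\zeta-1=\bar\pi^3(\eta_1^2+\eta_2^2),\qquad\mathrm N(\zeta-1)=4u(2s+1),\]
with $u,y\in2^\N$, $s\in\N$ and $\zeta,\eta_1,\eta_2\in\mathcal O$. In the basis $(1,\pi)$ they form a system.

Take a solution. Since $\bar\pi\nmid\zeta$, we have $\zeta=\pm\pi^n$ and $y=2^n$. The congruence $\pm3^n\equiv1\pmod8$ forces the sign $+$ and $n$ even. The last equation gives $n\neq0$. Write $n=2^km$ with $k\ge1$ and $m$ odd, so that
\begin{equation}\label{e_fact}
\pi^n-1=(\pi^m-1)\prod_{j=0}^{k-1}(\pi^{2^jm}+1).
\end{equation}

Suppose that $m>1$, and put $\vartheta=1+\pi+\dots+\pi^{m-1}$. Then $\vartheta\equiv1\pmod{\bar\pi^2}$ and $\vartheta\equiv3\pmod{\pi^2}$. Hence $\mathrm N(\vartheta)=\vartheta\bar\vartheta\equiv3\pmod4$. So some prime $\mk p$ of norm $\equiv3\pmod4$ divides $\vartheta$, and thus $\pi^m-1$, to an odd power. The other factors in (\ref{e_fact}) are $\equiv2\pmod{\mk p}$. Therefore $\eta_1^2+\eta_2^2$ has odd valuation at $\mk p$. This is impossible, because $-1$ is not a square modulo $\mk p$.

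So $n=2^k$. For $j\ge1$ we have $\pi^{2^j}+1\equiv2\pmod{\bar\pi^3}$. Thus $\pi^n-1$ has valuation $3+(k-1)$ at $\bar\pi$, and it is prime to $\pi$. The last equation now gives $u=2^k=n$.

Conversely, for $u=2^k$ with $k\ge1$, take $\zeta=\pi^u$. Define $\eta_1,\eta_2$ by the identity $\eta_1+i\eta_2=\prod_{j=1}^{k-1}(\pi^{2^{j-1}}+i)$ in $\mathcal O[i]$. This yields a solution, by (\ref{e_fact}) and the above computation of valuations. Since $|\eta_1|,|\eta_2|\le\prod_{j=1}^{k-1}(|\pi|^{2^{j-1}}+1)\lesssim|\pi|^{u}$, all its coordinates are $\lesssim y$.
\end{proof}

\begin{prop}\label{p_exp}
The set $\{(n,y):y=2^n\}$ is representable with bound $y^2$.
\end{prop}
\begin{proof}
Suppose that it is representable with a nondecreasing bound $\varphi(y)$. We claim that it is representable with bound $y^2+\varphi(2\log_2y)$.

The three pairs with $y<8$ can be listed separately. For $y\ge8$, consider the conditions
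\begin{gather*}
(u,y_0)\in\mathcal E,\qquad y\le y_0<y^2,\qquad u=2^j,\qquad y_1=2^i,\qquad i<j,\\
y=y_1y_2,\qquad y_2\in2^\N,\qquad y_2-1=(u-1)\big(m+(u-1)s\big),\\
m<u-1,\qquad n=jm+i,
\end{gather*}
where the two exponentials are expressed through the given representation. The first two conditions have a unique solution, and it satisfies $u\ge4$ and $\log_2y\le u<2\log_2y$.

If all the conditions hold, then $2^j-1$ divides $y_2-1$, so $y_2=u^{m_0}$ for some $m_0\le u/j<u-1$. Since $(u^{m_0}-1)/(u-1)\equiv m_0\pmod{u-1}$, we get $m=m_0$ and $y=2^n$. Conversely, if $y=2^n$, Euclidean division of $n$ by $j$ gives a solution. The two exponentials take values $<2\log_2y$, and all other unknowns can be chosen $\lesssim y^2$. This proves the claim.

By Theorem \ref{t_dprm} we can start from $\varphi=\exp_h$. For large $y$, the $(h+1)$-st iterate of $y\mapsto 2\log_2y$ is at most the $h$-th iterate of $\log_2$. So $h+1$ applications of the claim give the bound $y^2$.
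\end{proof}

In particular the relation $n'=\lf\log_2n\rf$, which says that $2^{n'}\le n<2\cdot2^{n'}$, is representable with bound $n^2$.

\section{Precise estimates}

\subsection{Prescribing the size of solutions}

Put $s_n=2^{8cn}$.

\begin{lem}\label{l_size}
Let $p(n)\ge n$ be an integer-valued function of $n\ge n_0$. Consider a system having $n$ and $p$ among its unknowns. Assume that every solution satisfies $n\ge n_0$ and $p=p(n)$, and that every $n\ge n_0$ occurs in an integral solution of norm $\lesssim4^n$. Using Proposition \ref{p_exp}, adjoin the conditions $x_1=2^n$, $y=2^p$, $y'=y^2$, with $x_1$ as first unknown. Then the solution set $S$ satisfies
\[\Phi_S(r)\asymp\min\Big(r,\ \min_{n\ge n_0}s_n^{\,p(n)/(4n)}\max(1,r/s_n)\Big).\]
\end{lem}
\begin{proof}
Every solution $x$ has $H(x_1)^{8c}=s_n$ and $H(x)\ge y'=4^{p(n)}$. For every $n\ge n_0$, some solution has $H(x)\lesssim4^{p(n)}$. Finally $4^{cp}=s_n^{p/(4n)}$.
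\end{proof}

\subsection{Algebraic exponents and logarithmic factors}

\begin{proof}[Proof of Theorem \ref{t_exact}]
Choose $\gamma\in(1,3]$ with $\gamma/2\in\delta+\Z$, and put
\[p(n)=\lceil\gamma n\rceil+\Big\lf\frac a{4c}\lf\log_2n\rf\Big\rf.\]
Since $\gamma$ is algebraic, the relation $p_1-1<\gamma n\le p_1$ is a Boolean combination of polynomial inequalities over $\Z$ (Tarski--Seidenberg). So the graph of $p$ is representable with a polynomial bound, and Lemma \ref{l_size} applies for large $n_0$.

We have $s_n^{p(n)/(4n)}\asymp s_n^{\gamma/4}(\log s_n)^{a/2}$, with $0<\gamma/4<1$. Up to a constant, the minimum is attained when $s_n\asymp r$, so $\Phi_S(r)\asymp r^{\gamma/4}(\log r)^{a/2}$. By Proposition \ref{p_cost} and Lemma \ref{l_prod}, there is a cone of cost $r^{2(n_1-1)+\gamma/2}(\log r)^a$. Now apply Theorem \ref{t_transfer}, with $j$ arbitrary.
\end{proof}

\subsection{Arbitrary computable sequences}

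\begin{proof}[Proof of Theorem \ref{t_main}]
\emph{The systems.} Enumerate effectively, by squarefree integers $\kappa\ge1$, the Turing machines that print a list of fractions in binary, one symbol at a time. Let $\gamma_\kappa(w)$ be the last fraction completed by machine $\kappa$ in its first $w$ steps, if it exists and lies in $[1,2]$; otherwise put $\gamma_\kappa(w)=1$.

Let $\mathcal U$ be the set of $(\kappa',w,a_1,a_2)$ such that $\kappa'\ge1$ and $a_1/a_2=\gamma_\kappa(w)$ in lowest terms, where $\kappa$ is the squarefree part of $\kappa'$. On $\mathcal U$ we have $a_1,a_2\le2^{w+1}$. By Theorem \ref{t_dprm}, $\mathcal U$ is representable with bound $\exp_h(\kappa'+w)$ for some $h\ge1$. Let $w(n)$ be the $(h+1)$-st iterate of $n\mapsto\lf\log_2n\rf$, which is defined for $n\ge n_0$.

For each $\kappa$, consider the system
\[\kappa'=\kappa\rho^2,\qquad w=w(n),\qquad(\kappa',w,a_1,a_2)\in\mathcal U,\qquad p=\lceil a_1n/a_2\rceil,\]
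in which the unknown $\rho$ ranges over $\Q$. Only the first equation involves $\kappa$ or $\rho$. In every solution, $\kappa$ is the squarefree part of $\kappa'$, and so $p=\lceil\gamma_\kappa(w(n))\,n\rceil$. Conversely, take $\rho=1$. Since $\exp_h(\kappa+w(n))\le n$ for large $n$, every $n\ge n_0$ occurs in an integral solution of size polynomial in $n$. Thus Lemma \ref{l_size} applies; let $S_\kappa$ be the resulting solution set.

\smallskip
\emph{The exponents.} Let machine $\kappa$ print the sequence $1+q_i/\ell$. Put $\varepsilon(n)=\gamma_\kappa(w(n))/4\in[\frac14,\frac12]$. For large $n$, the function $\varepsilon$ runs in order, with repetitions, through the values $\frac14+q_i/(4\ell)$. The $n$-th term in Lemma \ref{l_size} is $\asymp\tau_n$, where
\[\tau_n=s_n^{\varepsilon(n)}\max(1,r/s_n).\]
Let $n(r)$ be the least $n$ with $s_n\ge r$. We always have $\tau_n\ge r^{\varepsilon(n)}$, and $\tau_n\asymp r^{\varepsilon(n)}$ for $n=n(r)$. Outside the interval $I_r=[n(r)/5,3n(r)]$ we have $\tau_n\gtrsim r^{3/4}$. Hence
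\[r^{\min_{I_r}\varepsilon}\lesssim\Phi_{S_\kappa}(r)\lesssim r^{\varepsilon(n(r))}.\]
Since $h+1\ge2$, each large value of $w(n)$ is taken on a whole interval $I_r$. Therefore $\log\Phi_{S_\kappa}(r)/\log r$ has the same lower and upper limits as $\frac14+q_i/(4\ell)$.

Let $X_\kappa$ be obtained from $4\ell$ copies of the cone of $S_\kappa$ by the operation of Lemma \ref{l_prod}. By Proposition \ref{p_cost}, it has cost $r^{4\ell(n_1-1)}\Phi_{S_\kappa}(r)^{4\ell}$. Theorem \ref{t_transfer} gives the announced formulas for $\underline\delta$ and $\overline\delta$, with $N=N_0+4\ell(n_1-1)+\ell$.

\smallskip
\emph{Independence of $\kappa$.} It remains to choose presentations of the $X_\kappa$ that give the same $G$ and the same $N_0$. Give weight $i$ to each coordinate, in each copy of $V_1$, that corresponds to a monomial of degree $i$ in $\rho$. Give weight $0$ to the coordinates of the copies of $V_2$ and $V_3$. Let $P_\kappa$ multiply the coordinates of weight $i$ by $\kappa^{i/2}$. This corresponds to the substitution $\rho\mapsto\sqrt\kappa\,\rho$, so $X_\kappa=P_\kappa^{-1}X_1$.

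In each of the equations defining $X_1$, all monomials have weights of the same parity, because $\rho$ enters the system only through $\rho^2$. So in the presentation $(f_j,g_j)$ of $X_1$ constructed in \S\ref{s_pres}, all monomials have even weight. The forms $f_j\circ P_\kappa$ and $g_j\circ P_\kappa$ therefore have integer coefficients, and they are a presentation of $X_\kappa$. By Theorem \ref{t_transfer}, these presentations all give the same $G$ and $N_0$. The construction is effective in $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_spec}]
Systolic exponents are limit computable, by \S\ref{s_asy}. Conversely, take $\ell=1$ and $N$ as in Theorem \ref{t_main}, and let $\delta\ge N$ be limit computable. Put $j=\lf\delta\rf-N$. Truncating the terms of a computable sequence that converges to $\delta-\lf\delta\rf$, we obtain one with values in $[0,1]$, to which the theorem applies.
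\end{proof}

\begin{proof}[Proof of Corollary \ref{c_undec}]
Given a Turing machine, let $q_i$ be $1$ if it halts within $i$ steps, and $0$ otherwise. Theorem \ref{t_main} effectively produces a lattice whose systolic exponent is $N+1$ if the machine halts, and $N$ if it does not.
\end{proof}

\appendix

\section{Certificates of non-integrality}\label{app}

We prove Proposition \ref{p_refut}. Koenigsmann \cite{Koe}, building on Poonen's use of quaternion algebras \cite{Poo}, proved that $\Q\smallsetminus\Z$ is Diophantine over $\Q$. The argument below is a variant in which heights are easy to follow.

We use three classical facts.

\begin{itemize}
\item For rationals $a,b>0$, call a place \emph{ramified} if the quadratic form $\langle1,a,b,ab\rangle$ is anisotropic there. The number of ramified places is even, and the real place is one of them. An odd prime at which $a$ and $b$ are units is unramified. The form $\langle a,b,ab\rangle$ represents $y\in\Q^*$ if and only if $-y$ is a non-square at every ramified place \cite[Chap.\ III, IV]{Ser}. In particular, $y>0$ is a sum of three rational squares if and only if $-y$ is not a square in $\Q_2$.
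\item An isotropic integral quadratic form in a given number of variables has a nontrivial integral zero of size polynomial in its coefficients \cite{Cas}. So if a positive definite rational form represents a rational number, it does so at a point of height polynomial in the heights of the data.
\item The least prime in an invertible class modulo $m$ is bounded by a polynomial in $m$ \cite{Lin}.
\end{itemize}

Let $v_p$ be the $p$-adic valuation. A rational $x$ is negative if and only if $x\ne0$ and $-x$ is a sum of four squares. Next, $v_2(x)<0$ if and only if $1+8x^2$ is not a square in $\Q_2$, that is, if and only if $7(1+8x^2)$ is a sum of three squares. In both cases the certificates have polynomial height. The odd primes are handled by the following lemma.

\begin{lem}\label{l_odd}
Let $x\in\Q$. Then $v_p(x)<0$ for some odd prime $p$ if and only if there are nonzero rationals $a,b$ such that:
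\begin{enumerate}
\item $b$ is a sum of four squares, and $ja$ is a sum of three squares for each $j\in\{2,3,5,6,7,10,14\}$;
\item the form $\langle a,b,ab\rangle$ represents $\theta-1$, where
\[\theta=\frac{32\,ab\,(1+x^2)^2}{(1+a)^2(1+b)^2}.\]
\end{enumerate}
In this case $a$, $b$ and all the representations can be chosen of height polynomial in $H(x)$.
\end{lem}
\begin{proof}
The seven values of $j$ represent the nontrivial square classes of $\Q_2^*$. So (1) says that $a,b>0$ and that $-a$ is a square in $\Q_2$. In that case $2$ is unramified, so some odd prime is ramified.

Let $p$ be a ramified odd prime. Then $-a$ is not a square in $\Q_p$, so $v_p(1+a)\le0$. It follows that $v_p(a/(1+a)^2)=|v_p(a)|$, and likewise for $b$. Hence
\begin{equation}\label{e_val}
v_p(\theta)=|v_p(a)|+|v_p(b)|+2v_p(1+x^2),
\end{equation}
and $|v_p(a)|+|v_p(b)|\geq1$. If $v_p(x)\ge0$, then $v_p(\theta)>0$, so $1-\theta$ is a nonzero square in $\Q_p$ and (2) fails. Thus (1) and (2) imply $v_p(x)<0$.

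Conversely, let $p$ be an odd prime with $v_p(x)<0$, so that $p\le H(x)$. Choose a prime $q\equiv7\pmod8$, of size polynomial in $p$, such that $-q$ is a non-residue modulo $p$. Divide $q$ and $p$ by powers of $4$ to obtain $a$ and $b$ in $[\frac12,2]$. Then (1) holds. The prime $p$ and the real place are ramified, and the only other candidate is $q$, which is excluded by parity.

We have $\theta\ge32(2/9)^2>1$, so $1-\theta$ is negative. By (\ref{e_val}), $v_p(\theta)=1+4v_p(x)$ is odd and negative, so $1-\theta$ is not a square in $\Q_p$. Hence (2) holds. The height bounds follow from the second fact above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_refut}]
A rational $x$ lies outside $\N$ if and only if $x<0$, or $v_2(x)<0$, or $x$ satisfies the condition of Lemma \ref{l_odd}. It lies outside $2^\N$ if and only if $x\notin\N$, or $x=0$, or $1/x$ satisfies that condition. Each alternative is certified by a rational point, of height polynomial in $H(x)$, satisfying fixed equations and inequations.
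\end{proof}

\begin{thebibliography}{Cor16}

\bibitem[AM]{AM} L. Adleman, K. Manders. Computational complexity of decision procedures for polynomials. 16th Annual Symposium on Foundations of Computer Science (1975), 169--177.

\bibitem[BC]{BC} K. Bou-Rabee, Y. Cornulier. Systolic growth of linear groups. Proc. Amer. Math. Soc. 144 (2016), 529--533.

\bibitem[Cas]{Cas} J.W.S. Cassels. Bounds for the least solutions of homogeneous quadratic equations. Proc. Cambridge Philos. Soc. 51 (1955), 262--264.

\bibitem[Cor16]{Cor16} Y. Cornulier. Gradings on Lie algebras, systolic growth, and cohopfian properties of nilpotent groups. Bull. Soc. Math. France 144 (2016), 693--744.

\bibitem[Cor]{Cor} Y. Cornulier. Nilpotent Lie algebras and systolic growth of nilmanifolds. arXiv:1612.00818, version of April 2017.

\bibitem[Dav]{Dav} M. Davis. One equation to rule them all. Trans. New York Acad. Sci. (2) 30 (1968), 766--773.

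\bibitem[DN]{DN} S. Deng, J. Ni. Systolic growth of filiform Lie groups and a sharp bound in fixed dimension. arXiv:2612.12267.

\bibitem[DV]{DV} J. Der\'e, K. Vandermeersch. Conjugator length in nilpotent groups. arXiv:2609.14190.

\bibitem[GD]{GD} H. Gaifman, C. Dimitracopoulos. Fragments of Peano's arithmetic and the MRDP theorem. In: Logic and algorithmic, Monogr. Enseign. Math. 30 (1982), 187--206.

\bibitem[Gro]{Gro} M. Gromov. Systoles and intersystolic inequalities. S\'emin. Congr. 1, Soc. Math. France (1996), 291--362.

\bibitem[Gui]{Gui} Y. Guivarc'h. Croissance polynomiale et p\'eriodes des fonctions harmoniques. Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem[Koe]{Koe} J. Koenigsmann. Defining $\Z$ in $\Q$. Ann. of Math. 183 (2016), 73--93.

\bibitem[Lin]{Lin} Yu.V. Linnik. On the least prime in an arithmetic progression, I and II. Mat. Sbornik 15 (1944), 139--178 and 347--368.

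\bibitem[Par]{Par} R. Parikh. Existence and feasibility in arithmetic. J. Symbolic Logic 36 (1971), 494--508.

\bibitem[Poo]{Poo} B. Poonen. Characterizing integers among rational numbers with a universal-existential formula. Amer. J. Math. 131 (2009), 675--682.

\bibitem[SBR]{SBR} M. Sapir, J.-C. Birget, E. Rips. Isoperimetric and isodiametric functions of groups. Ann. of Math. 156 (2002), 345--466.

\bibitem[Ser]{Ser} J-P. Serre. A course in arithmetic. Graduate Texts in Math. 7, Springer, 1973.

\end{thebibliography}

\end{document}
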